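\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{propositionA}{Proposition}
\renewcommand{\thepropositionA}{A.\arabic{propositionA}}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hie}{\operatorname{Hier}}
\newcommand{\Abs}{\operatorname{Abs}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\smallskip}

\begin{document}

\begin{center}
\bf\Large
An elementary proof of sphericity for groups of spheromorphisms of Bruhat--Tits trees
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Let $\cT_n$ be the regular tree of valence $n+1$. Neretin proved that
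its automorphism group is a spherical subgroup of its group of spheromorphisms.
His proof relies on the Howe--Moore theorem for trees. We give a short proof that
needs no representation theory of $\Aut(\cT_n)$. It uses only that the
automorphisms sending a given ball of the boundary into itself generate
$\Aut(\cT_n)$, and that a closed convex set in a Hilbert space has a unique
shortest vector. The same proof shows that $\PSL(2,\Z)$ is a spherical subgroup
of the Thompson group.}

\section{Introduction}

{\bf 1.1. Spheromorphisms.}
Let $n\ge2$, and let $\cT_n$ be the tree all of whose vertices have valence $n+1$.
Its space of ends $\Abs(\cT_n)$ is a Cantor set, on which the locally compact
group $\Aut(\cT_n)$ acts faithfully. A homeomorphism of $\Abs(\cT_n)$ is a
{\it spheromorphism} if near every point it agrees with an element of
$\Aut(\cT_n)$. These homeomorphisms form the group $\Hie(\cT_n)$, which goes back
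to \cite{Ner84} and is now called the Neretin group. It is topologized so that
$\Aut(\cT_n)$ is an open subgroup.

\sm

{\bf 1.2. Sphericity.}
Hilbert spaces below are complex. We use the definition of \cite{Ner}.

\begin{definition}
A closed subgroup $K$ of a topological group $G$ is {\rm spherical} if

\sm

{\rm A)} the $K$-fixed vectors of each irreducible unitary representation of $G$
form a space of dimension $0$ or $1$;

\sm

{\rm B)} $K$ is the stabilizer of a vector in some faithful unitary
representation of $G$.
\end{definition}

{\bf 1.3. The purpose of the paper.}
We give a new proof of the following result of Neretin \cite[Theorem 1.2]{Ner}.

\begin{theorem}\label{th}
For every $n\ge 2$, $\Aut(\cT_n)$ is a spherical subgroup of $\Hie(\cT_n)$.
\end{theorem}

The whole proof is in Section 2. The Addendum, which is not needed for it,
treats the Thompson group and the subgroup of color-preserving automorphisms.

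\sm

{\bf 1.4. Earlier work.}
Condition A) was obtained in \cite{Ner-psl} and, in more detail, in \cite{Ner}.
Caprace, Le~Boudec and Matte~Bon \cite{CLM} later used it to show that a theorem
of Monod on Gelfand pairs does not extend to noncompact subgroups. We know of no
proof other than Neretin's.

Neretin shows that the compressions of a representation to its space of fixed
vectors commute. He chooses representatives of two double cosets with disjoint
supports, conjugates one of them by the powers of a hyperbolic automorphism,
and passes to a weak limit. The existence and the value of this limit are the
deep part of the argument. They come from the analog for trees of the
Howe--Moore theorem \cite{HM}, due to Lubotzky and Mozes \cite{LM}, or else from
Olshanski's classification of the irreducible representations of $\Aut(\cT_n)$.

From \cite{Ner} we keep the reduction to commutativity, the use of disjoint
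supports (with Lemma \ref{l:support}), and the representation in $\ell^2$ that
gives B). We dispense with the limit. Supports remain disjoint under conjugation
by {\it every} automorphism that sends a ball into itself, and our observation is
that these automorphisms generate the whole group (Lemma \ref{l:generate}).
It then suffices to average over them by the shortest vector argument of Alaoglu
and Birkhoff \cite{AB} (Lemma \ref{l:average}). Deriving commutativity by averaging
is a classical device in the theory of asymptotically abelian systems, see
\cite{LR}, \cite{DKKR}, \cite{Sto}. The resulting proof of A) uses no decay of
matrix elements, no Mautner phenomenon, and not even the continuity of the
representation.

\section{Sphericity}

{\bf 2.1. Notation.}
Write $X=\Abs(\cT_n)$, $G=\Hie(\cT_n)$, $K=\Aut(\cT_n)$. Deleting an edge splits
the tree into two {\it branches}, and the set of ends of a branch is a
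{\it ball}. So balls correspond bijectively to oriented edges, and $K$ permutes
them transitively. Balls form a base of the topology of $X$, the complement of a
ball is a ball, and each ball contains strictly smaller ones.

A homeomorphism is {\it supported in} a set if it is the identity outside that
set. Homeomorphisms supported in disjoint sets commute. We fix a ball $B$ and
consider the semigroup
$$
S=\{s\in K:\ sB\subset B\}.
$$

\sm

{\bf 2.2. Proof of Theorem \ref{th}, condition A).}
Let $\rho$ be a unitary representation of $G$ in $H$, and let $P$ be the
orthogonal projection onto the space $H^K$ of $K$-fixed vectors. For $k\in K$ we
have $\rho(k)P=P\rho(k)=P$, so $P\rho(g)P$ is determined by the double coset $KgK$.

\begin{lemma}\label{l:commute}
The operators $P\rho(g)P$, where $g\in G$, commute with each other.
\end{lemma}

{\sc Reduction of A) to Lemma \ref{l:commute}.}
If $\rho$ is irreducible, then by Schur's lemma and von Neumann's bicommutant
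theorem the linear span of $\rho(G)$ is weakly dense in the algebra of all bounded
operators in $H$. Multiplication is weakly continuous in each factor, so
$PAP$ and $PA'P$ commute for all bounded $A$, $A'$. Thus all bounded operators in
$H^K$ commute, and $\dim H^K\le1$.
\hfill$\square$

\begin{lemma}\label{l:support}
For any ball $C$, each double coset $KgK$ contains an element supported in $C$.
\end{lemma}

{\sc Proof.}
On some ball $D$ the map $g$ agrees with some $k\in K$. Then $k^{-1}g$ is
supported in the ball $X\setminus D$. Conjugate it by an element of $K$ taking
this ball to $C$.
\hfill$\square$

\begin{lemma}\label{l:generate}
The subgroup $\la S\ra$ generated by $S$ is $K$.
\end{lemma}

{\sc Proof.}
Let $k\in K$. If $kB$ meets $B$, then $B\cap kB$ contains a ball $sB$, where
$s\in K$. Both $s$ and $k^{-1}s$ lie in $S$, so $k\in\la S\ra$.
If $kB$ misses $B$, choose $u\in K$ such that $X\setminus uB\subsetneq B$.
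Then $uB$ meets $B$, so $u\in\la S\ra$ by the first case. Also $kB\subset uB$, so
$u^{-1}k\in S$. Again $k\in\la S\ra$.
\hfill$\square$

\begin{lemma}\label{l:average}
For each $x\in H$, the closed convex hull of $\rho(S)x$ contains $Px$.
\end{lemma}

{\sc Proof.}
The hull has a unique vector $y$ of least norm. Each $\rho(s)$, $s\in S$, maps
the hull into itself and preserves norms, hence fixes $y$. By Lemma
\ref{l:generate}, $y\in H^K$. Since $P$ takes the constant value $Px$ on the hull,
$y=Py=Px$.
\hfill$\square$

\sm

{\sc Proof of Lemma \ref{l:commute}.}
Let $g$, $h\in G$ and $v$, $w\in H^K$. By Lemma \ref{l:support} we may assume
that $g$ is supported in $X\setminus B$ and $h$ in $B$. For $s\in S$ the element
$shs^{-1}$ is supported in $sB\subset B$, so $gshs^{-1}=shs^{-1}g$.
As $\rho(s)$ fixes $v$ and $w$, this gives
$$
\la\rho(gsh)v,w\ra=\la\rho(hs^{-1}g)v,w\ra=\la\rho(g)v,\rho(sh^{-1})w\ra.
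$$
So for each $s\in S$ the pair
$(x,y)=\bigl(\rho(s)\rho(h)v,\ \rho(s)\rho(h^{-1})w\bigr)$ solves the equation
$$
\la\rho(g)x,w\ra=\la\rho(g)v,y\ra.
$$
The solutions form a closed convex subset of $H\oplus H$. By Lemma
\ref{l:average}, applied to $\rho\oplus\rho$, the pair
$\bigl(P\rho(h)v,\ P\rho(h^{-1})w\bigr)$ is a solution too. This means that
$$
\la\rho(g)P\rho(h)v,w\ra=\la\rho(h)P\rho(g)v,w\ra.
$$
Since $v$, $w\in H^K$ were arbitrary, $P\rho(g)P$ and $P\rho(h)P$ commute.
\hfill$\square$

\sm

{\bf 2.3. Proof of Theorem \ref{th}, condition B).}
Let $C$, $D$ be disjoint balls, and let $k\in K$ take $C$ to $D$. The map equal to
$k$ on $C$, to $k^{-1}$ on $D$, and to the identity elsewhere is a spheromorphism,
which we call a {\it transposition} of $C$ and $D$. Take $C$, $D\subset B$ whose
edges are at different distances from the edge of $B$. No automorphism preserving
$B$ takes $C$ to $D$, so the transposition is not in $K$. Thus $G\ne K$.

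Since $K$ is open, the representation of $G$ in $\ell^2(G/K)$ is continuous. The
delta-function of the coset $K$ has stabilizer $K$. Hence the kernel $N$ lies in
$K$, and a standard commutator trick shows that it is trivial.

Suppose $1\ne k\in N$, and choose a ball $C$ disjoint from $kC$. By Lemma
\ref{l:support}, some $g\in G\setminus K$ is supported in $C$. The commutator
$c=g\cdot kg^{-1}k^{-1}$ lies in $N\subset K$. It agrees with $g$ on $C$, because
$kg^{-1}k^{-1}$ is supported in $kC$. In particular, $c$ preserves $C$ and its
branch. The automorphism equal to $c$ on this branch and to the identity on the
opposite one induces $g$. This contradicts $g\notin K$, and Theorem \ref{th} is
proved.
\hfill$\square$

\section*{Addendum. Two comments on other pairs of groups}

{\bf A.1. The Thompson group.}
The proof applies to many smaller groups.

\begin{propositionA}
Let $\Delta\subset\Gamma\subset\Hie(\cT_n)$ be subgroups, taken with the discrete
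topology. Suppose that $\Delta\subset\Aut(\cT_n)$ is transitive on oriented edges,
that each element of $\Gamma$ agrees on some ball with an element of $\Delta$, and
that $\Gamma\not\subset\Aut(\cT_n)$. Then $\Delta$ is spherical in $\Gamma$.
\end{propositionA}

{\sc Proof.}
Subsection 2.2 holds word for word with $\Gamma$, $\Delta$ in place of $G$, $K$.
So do the last two paragraphs of Subsection 2.3, if $g$ is chosen in
$\Gamma\setminus\Aut(\cT_n)$.
\hfill$\square$

\sm

For example, $\PSL(2,\Z)$ acts transitively on the oriented edges of $\cT_2$, the
dual tree of the Farey tessellation. The Thompson group $\Th$ (often denoted $T$)
is the group of piecewise $\PSL(2,\Z)$ spheromorphisms that preserve the cyclic
order of the ends, see \cite{Imb}. Hence
{\it $\PSL(2,\Z)$ is a spherical subgroup of $\Th$}.
In the Addendum to \cite{Ner}, the fixed vector was shown to be unique for those
representations of $\Th$ that come from spherical representations of
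$\Hie(\cT_2)$.

\sm

{\bf A.2. Color-preserving automorphisms.}
Color the vertices of $\cT_n$ alternately black and white, and let $K_+\subset K$
be the subgroup of index $2$ preserving the colors. The arXiv text of \cite{Ner}
passes through the assertion that A) holds also for $K_+$ (Proposition 2.2 there).
That step uses Lemma \ref{l:support} for $K_+$, which fails for the double coset
$K\setminus K_+$. In fact Theorem \ref{th} cannot be strengthened in this way.

\begin{propositionA}
Some irreducible unitary representation of $G$ has two linearly independent
$K_+$-fixed vectors.
\end{propositionA}

We use three standard facts, see \cite{BHV}. The kernel $2^{-\|a-b\|^2}$ on a
Hilbert space is positive definite. A positive definite function on a subgroup,
extended by zero, is positive definite. An extreme normalized positive definite
function is a diagonal matrix element of an irreducible unitary representation.

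\sm

{\sc Proof.}
Identify each vertex with the partition of $X$ into the $n+1$ balls that appear
when the vertex is deleted. Each ball is a part of exactly one vertex. The group
$G$ acts on the set of all partitions of $X$. Let $V$ and $W$ be the sets of black
and white vertices, and let $G_+\subset G$ be the subgroup of elements that agree
near every point with an element of $K_+$.

If $g$ agrees with $k\in K_+$ on a ball, then $gx=kx$ for all vertices $x$ of its
branch. Hence $gV\triangle V$ is finite for $g\in G_+$. Put
$\varphi(g)=2^{-|gV\triangle V|}$ on $G_+$, and $\varphi=0$ outside $G_+$.
Since $|gV\triangle hV|$ is the squared $\ell^2$-distance between
$1_{gV}-1_V$ and $1_{hV}-1_V$, the function $\varphi$ is positive definite. It
equals $1$ on $K_+$. Fix $\sigma\in K\setminus K_+$. Then
$\varphi(\sigma^{-1}g\sigma)=2^{-|gW\triangle W|}$ for $g\in G_+$.

Take a path $x,y,z$ with $x\ne z$ black. Let $C$ be a part of $x$ and $D$ a part
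of $z$, with branches not containing $y$, and let $t\in G_+$ be a transposition of
$C$ and $D$. It permutes the vertices other than $x,y,z$ and preserves their
colors. It changes each of the partitions $x,y,z$ but keeps at least one part of
each, so $tx,ty,tz$ are not vertices. Therefore $|tV\triangle V|=4$ and
$|tW\triangle W|=2$, and $\varphi(t)\ne\varphi(\sigma^{-1}t\sigma)$.

The positive definite functions equal to $1$ on $K_+$ form a face of the convex
set of all normalized ones, and this face is compact for pointwise convergence. By
the Krein--Milman theorem it has an extreme point $\psi$ with
$\psi(t)\ne\psi(\sigma^{-1}t\sigma)$. Write $\psi(g)=\la\rho(g)v,v\ra$, where
$\rho$ is irreducible and $v$ is a $K_+$-fixed unit vector. Since $K_+$ is open,
$\rho$ is continuous. The unit vector $\rho(\sigma)v$ is also $K_+$-fixed. It is
not proportional to $v$, because their matrix elements differ at $t$.
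\hfill$\square$

\end{document}
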